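\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[centering, hmargin=1.1in, vmargin=1.4in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}

\title{Q.E.D. classes of simply connected surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that simply connected surfaces of general type fall into
infinitely many classes for Catanese's Q.E.D. equivalence. We construct
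simply connected surfaces which are equivalent only to their own
birational models, and we show that the absolute Galois group acts
faithfully on the classes of these surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Q.E.D. equivalence was introduced by Catanese \cite{QED} as a coarse way
of classifying varieties with canonical singularities. It is generated by
birational maps, by deformations, and by morphisms which are \'etale in
codimension one. The model for the last operation is the quotient map
from an abelian surface to its singular Kummer surface.

Catanese proved that two algebraic surfaces of the same Kodaira dimension
$\kappa\le 1$ are always equivalent. This fails for surfaces of general
type: by his results and Grunewald's appendix to \cite{QED}, quaternionic
quotients of the bidisk form infinitely many classes. What separates these
classes is the commensurability class of an infinite fundamental group.
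That invariant says nothing about simply connected surfaces, and to our
knowledge it has remained undecided whether all simply connected surfaces
of general type are equivalent to each other. We show that they are not.

Our surfaces are Kummer type quotients. We start with a nodal ample
divisor in a product of three hyperelliptic curves, we divide it by the
diagonal hyperelliptic involution, and we resolve the singularities. If
the divisor passes through enough fixed points, the result is simply
connected and rigid. Rigid surfaces are studied by Bauer and Catanese in
\cite{BC}, where the question of simply connected examples is raised.
Rigidity alone does not control the Q.E.D. class, since Beauville surfaces
are rigid and yet equivalent to products of curves. We must also exclude
covers and quotients of all the birational models.

The method has several antecedents. The theory of bidouble covers,
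including the triple points that we use, is due to Catanese
\cite{C84,C99}. Vakil \cite{V} transported incidence conditions to moduli
of surfaces by means of abelian covers, and rigid surfaces are built on
this principle in \cite{BBP}. Easton and Vakil \cite{EV} encoded algebraic
numbers by incidence conditions, in the manner of von Staudt, to prove that
$\Gal(\Qb/\QQ)$ acts faithfully on the irreducible components of the moduli
space of surfaces. Faithfulness on connected components is proved in
\cite{BCG,GJ} with surfaces isogenous to a product, which all lie in a
single Q.E.D. class.

In section 2, we give a criterion for a Q.E.D. class to consist of one
birational class.

In section 3, we associate a surface to a finite configuration of curves,
which we call a web. We study its canonical class, its fundamental group
and its isomorphisms. Its deformations are treated in section 4.

In section 5, we construct a rigid web which encodes a given real
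algebraic number.

Section 6 contains the proof of the main theorem.

\begin{theorem}\label{intro}
There is a set $\mathcal X$ of smooth projective surfaces over $\Qb$,
stable under $\Gal(\Qb/\QQ)$, with the following properties.
\begin{enumerate}
\item Every $X\in\mathcal X$ is simply connected and has ample canonical
class, and every surface Q.E.D. equivalent to $X$ is birational to $X$.
\item The number $K_X^2$ is unbounded on $\mathcal X$.
\item For every $\sigma\neq1$ in $\Gal(\Qb/\QQ)$, there is
$X\in\mathcal X$ which is not Q.E.D. equivalent to $X^\sigma$.
\end{enumerate}
In particular, simply connected surfaces of general type lie in infinitely
many Q.E.D. classes, and they are not all equivalent to products of curves.
\end{theorem}

\section{Q.E.D. equivalence and isolated surfaces}

In this section a surface is an irreducible compact complex surface with
at most canonical singularities.

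\begin{definition}\cite{QED}
A surjective morphism of surfaces is \textit{quasi-\'etale} if it is
\'etale outside a finite set. \textit{Q.E.D. equivalence} is the
equivalence relation generated by declaring two surfaces equivalent when
they are birational, when there is a quasi-\'etale morphism between them,
or when they are fibers of a proper flat family of surfaces over a
connected base.
\end{definition}

We allow analytic families, so our results also hold for the algebraic
version of the relation. A quasi-\'etale morphism of surfaces is finite.
By Stein factorization, one gets the same relation by allowing all
generically finite morphisms which are \'etale over the complement of a
finite set.

\begin{prop}\label{criterion}
Let $X$ be a smooth simply connected surface with $K_X$ ample and
$H^1(X,T_X)=0$. Suppose that every nontrivial automorphism of $X$ fixes a
curve pointwise. Then every surface Q.E.D. equivalent to $X$ is birational
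to $X$.
\end{prop}

\begin{proof}
Let $Y$ be birational to $X$, and let $\tilde Y$ be its minimal resolution.
There is a birational morphism $\tilde Y\to X$. A curve which it does not
contract has positive canonical degree, because $K_X$ is ample. So all the
$(-2)$-curves of $\tilde Y$ are contracted, and $Y_{\rm reg}$ contains a
Zariski open set isomorphic to $X$ minus finitely many points. Hence
$Y_{\rm reg}$ is simply connected, and it remains so after removing a
finite set. It follows that every quasi-\'etale morphism onto $Y$ has
degree one.

Let now $f:Y\to Y'$ be quasi-\'etale. After removing finite sets, $f$
becomes a covering $Y^\circ\to Y'^\circ$ of smooth surfaces with $Y^\circ$
simply connected. This covering is Galois. Its deck transformations extend
to the normal surface $Y$, and so they induce automorphisms of the minimal
model $X$. A nontrivial one would fix a curve of $X$, hence a point of
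$Y^\circ$, which is impossible. Thus $f$ has degree one.

It remains to consider deformations. Since two points of a connected base
are joined by a chain of holomorphic discs, it is enough to show that the
property of being birational to $X$ is locally constant in a family over
a disc. Locally and after a finite base change, such a family has a
simultaneous resolution. The plurigenera of its fibers are constant. If
the fibers are of general type, their canonical models therefore form a
flat family, which defines a continuous map to Gieseker's moduli space
\cite{G}. As $X$ is its own canonical model and $H^1(X,T_X)=0$, the point
$[X]$ is open and closed in this space. This finishes the proof.
\end{proof}

\section{Webs and bidouble covers}

We now describe our surfaces. Let $M$ be a $2\times2$ matrix of binary
forms of degree $N$. When $\det M(x)\ne0$, we write $M_x$ for the M\"obius
transformation defined by $M(x)$. Suppose that $\det M$ has $2N$ simple
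zeros $x_k$, and let $y_k,z_k\in\PP^1$ be the kernel and the image of
$M(x_k)$. The equation $z=M_x(y)$ defines a surface
$$S\subset\PP^1\times\PP^1\times\PP^1$$
of tridegree $(N,1,1)$.

Near $x_k$ the matrix $M$ is equivalent to ${\rm diag}(1,x-x_k)$. Hence $S$
is smooth, the projection $(x,y)$ is the blowup of $\PP^1\times\PP^1$ at
the points $(x_k,y_k)$, and $(x,z)$ is the blowup at the points
$(x_k,z_k)$. We call $F_1,F_2,F_3$ the classes of the fibers of $x,y,z$,
and we put $\OO(u,v,w)=\OO_S(uF_1+vF_2+wF_3)$. We have
$$F_i^2=0,\quad F_1F_2=F_1F_3=1,\quad F_2F_3=N,\quad
\OO_S(K_S)=\OO(N-2,-1,-1).$$
The critical scheme $Z_i$ of the $i$-th fibration consists of $2N$ reduced
points, one over each $x_k$. In particular $Z_1=\{(x_k,y_k,z_k)\}$. The
ideal sequence of $S$ and the K\"unneth formula give
\begin{equation}\label{vanishing}
H^1(S,\OO(u,v,w))=0\quad\textrm{for }u,v,w\ge0.
\end{equation}

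\begin{definition}\label{web}
A \textit{web} consists of such a matrix $M$, of degree $N\ge17$, and of
three finite subsets $A,B,C$ of $\PP^1$, such that:
\begin{enumerate}
\item the $y_k$ are not all equal, and $x_k\notin A$, $y_k\notin B$,
$z_k\notin C$ for all $k$;
\item for $(b,c)\in B\times C$, the equation $M_x(b)=c$ has $N$ distinct
solutions $x$;
\item the cardinalities $n_1,n_2,n_3$ of $A,B,C$ are even, and, with
$n=n_2$, they satisfy $n_1\ge6$, $n\ge6n_1+2$ and $n_3=n+2$.
\end{enumerate}
The elements of $T=S\cap(A\times B\times C)$ are the \textit{triple points}
of the web.
\end{definition}

Let $D_1,D_2,D_3\subset S$ be the unions of the fibers of $x,y,z$ over
$A,B,C$. These fibers are smooth rational curves which meet pairwise
transversally, and three of them meet exactly at the points of $T$. A
component of $D_1$ contains at most $n$ triple points. A component of
$D_2$ or $D_3$ contains at most $n_1$.

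Let $\pi:\tilde S\to S$ be the blowup of $T$, with exceptional divisor $E$,
and let $\tilde D_i$ be the strict transform of $D_i$. The divisor
$\tilde D=\tilde D_1+\tilde D_2+\tilde D_3$ has normal crossings. For
$\{i,j,k\}=\{1,2,3\}$ we set
$$L_i=\frac{n_j}2F_j+\frac{n_k}2F_k,\qquad \tilde L_i=\pi^*L_i-E,$$
so that $2\tilde L_i\sim\tilde D_j+\tilde D_k$. We use the following
result of Catanese.

\begin{theorem}\cite[\S2]{C84}\label{bidouble}
These data define a smooth connected Galois cover $\varphi:X\to\tilde S$
with group $G=(\ZZ/2)^2$, branched along $\tilde D$. The curves fixed by
the three involutions of $G$ are the $\varphi^{-1}(\tilde D_i)$. One has
$2K_X\sim\varphi^*(2K_{\tilde S}+\tilde D)$ and
$$\varphi_*\bigl(\Omega^1_X(K_X)\bigr)=
\Omega^1_{\tilde S}(\log\tilde D)(K_{\tilde S})\oplus\bigoplus_{i=1}^3
\Omega^1_{\tilde S}(\log\tilde D_i)(K_{\tilde S}+\tilde L_i).$$
\end{theorem}

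We call $X$ the \textit{surface of the web}.

\begin{prop}\label{ample}
The class $K_X$ is ample and $K_X^2>32(n-1)^2$.
\end{prop}

\begin{proof}
Put $H=2K_{\tilde S}+\tilde D$ and $u=2N-4+n_1$. Then
$$H\sim\pi^*\bigl(uF_1+(n-2)F_2+nF_3\bigr)-E
\sim\tilde D_1+\pi^*\bigl((2N-4)F_1+(n-2)F_2+nF_3\bigr).$$
By the first expression, $H$ has degree $1$ on the components of $E$, and
degree at least $2n-2-n>0$ on those of $\tilde D_1$. By the second, it has
positive degree on every other curve. Since $|T|\le n_1n$, we also have
$$K_X^2=H^2=2u(2n-2)+2Nn(n-2)-|T|\ge34n(n-2)>32(n-1)^2.$$
Nakai's criterion shows that $H$ is ample, and so is $K_X$.
\end{proof}

To compute the fundamental group, we use a second description of $X$. Let
$R_A,R_B,R_C$ be the hyperelliptic curves branched over $A,B,C$. Let
$Y\subset R_A\times R_B\times R_C$ be the preimage of $S$, and let $\iota$
be the product of the three hyperelliptic involutions. The surface $Y$ has
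a node over each triple point and is smooth elsewhere. The normal surface
$Y/\iota$ has the same function field as $X$, so we have a diagram
$$\xymatrix{X\ar[r]^-{\epsilon}\ar[d]_{\varphi}&Y/\iota\ar[d]&Y\ar[l]\ar[ld]\\
\tilde S\ar[r]^{\pi}&S&}$$
The preimage in $X$ of a component of $E$ is a bidouble cover of $\PP^1$
branched at three points with distinct inertia groups. It is therefore a
smooth rational curve. The morphism $\epsilon$ contracts exactly these
disjoint spheres, and hence $\pi_1(X)=\pi_1(Y/\iota)$.

Let $\Lambda$ be the vector space over $\mathbb F_2$ with generators
$\alpha_a,\beta_b,\gamma_c$, indexed by $A,B,C$, and with relations
$$\sum_a\alpha_a=\sum_b\beta_b=\sum_c\gamma_c=0,\qquad
\alpha_a+\beta_b+\gamma_c=0\quad\textrm{for }(a,b,c)\in T.$$

\begin{prop}\label{pi1}
Suppose that every component of $D_1+D_2+D_3$ contains a triple point and
that $\dim\Lambda\le2$. Then $X$ is simply connected.
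\end{prop}

\begin{proof}
Write $\PP^1=\mathbb H/\Delta_A$, where $\Delta_A$ is the Fuchsian group
generated by involutions $\alpha_a$, $a\in A$, whose product is $1$, and
where $\alpha_a$ fixes a point over $a$. The words of even length form the
subgroup $\pi_1(R_A)$. Define $\Delta_B$ and $\Delta_C$ in the same way,
with generators $\beta_b$ and $\gamma_c$. In
$\Delta=\Delta_A\times\Delta_B\times\Delta_C$, let $\Delta'$ be the
subgroup of triples whose three entries have the same parity. It is normal
of index four.

The divisor $Y$ is ample in the smooth threefold $R_A\times R_B\times R_C$.
By the Lefschetz theorem \cite[\S3.1]{L}, which does not require the
divisor to be smooth, the inclusion induces an isomorphism of fundamental
groups. So the preimage $\hat Y$ of $Y$ in
$\mathbb H\times\mathbb H\times\mathbb H$ is connected and simply
connected, and $Y/\iota=\hat Y/\Delta'$. Armstrong's theorem \cite{A} says
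that $\pi_1(\hat Y/\Delta')=\Delta'/\Delta''$, where $\Delta''$ is generated
by the elements of $\Delta'$ having a fixed point in $\hat Y$.

The subgroup $\Delta''$ is normal in $\Delta$, and it contains
$\alpha_a\beta_b\gamma_c$ for every $(a,b,c)\in T$. Thus in
$\Delta/\Delta''$ each $\alpha_a$ is equal to some $\beta_b\gamma_c$, and
so commutes with the image of $\Delta_A$. It also commutes with the images
of $\Delta_B$ and $\Delta_C$, hence it is central. The same holds for the
$\beta_b$ and the $\gamma_c$. Consequently $\Delta/\Delta''$ is a quotient
of $\Lambda$. Its order is at most four, which forces $\Delta''=\Delta'$.
\end{proof}

The next proposition shows that the surface remembers its web.

\begin{prop}\label{iso}
Let $X$ and $X'$ be the surfaces of two webs with the same numbers
$N,n_1,n$. Every isomorphism $\psi:X\to X'$ lies over an isomorphism
$S\to S'$ induced by some $(g_1,g_2,g_3)\in\PGL_2(\CC)^3$ with
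$g_1(A)=A'$, $g_2(B)=B'$ and $g_3(C)=C'$.
\end{prop}

\begin{proof}
A general fiber $F$ of $x:X\to\PP^1$ is a connected bidouble cover of the
$y$-line, and $K_XF=4(n-1)$. Let $F'$ be the pullback by $\psi$ of the
corresponding fiber of $X'$. If $FF'>0$, the Hodge index theorem gives
$$2K_X^2\le K_X^2(F+F')^2\le\bigl(K_X(F+F')\bigr)^2=64(n-1)^2,$$
contradicting proposition \ref{ample}. So $FF'=0$, and $\psi$ respects the
fibrations $x$.

\noindent\textit{Claim:} Every rational function $h$ of degree four on $F$
is a M\"obius transform of $y$.

\noindent\textit{Proof of the claim:} The field $\CC(y,h)$ is that of a
curve of bidegree at most $(4,4)$ in $\PP^1\times\PP^1$, so its genus is
at most $9$. The three intermediate double covers of the $y$-line have
$n$, $n+2$ and $2n+2$ branch points. Hence they, and $F$, have genus at
least $n/2-1>9$. Therefore $\CC(y,h)=\CC(y)$, and the claim follows.

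By the claim, $G$ and the conjugate by $\psi$ of the covering group of $X'$
induce the same group on a general fiber. Being finite, they coincide. So
$\psi$ descends to an isomorphism $\tilde S\to\tilde S'$ which sends each
$\tilde D_i$ to some $\tilde D'_j$. Counting components gives $j=i$, since
$n_1<n_2<n_3$.

In the fibers of $x$ over $A$, the components not contained in
$\tilde D_1$ are exactly those of $E$. Hence the isomorphism descends
further to $S\to S'$. It sends the components of $D_i$ to those of $D'_i$,
so it respects the three fibrations. We let $g_1,g_2,g_3$ be the maps
induced on their bases.
\end{proof}

\section{Infinitesimal deformations}

In this section we show that the rigidity of $X$ follows from that of its
web. We write $\CC[\varepsilon]$ for the ring of dual numbers.

\begin{definition}
A \textit{first order deformation} of a web is a choice of liftings
$\tilde M,\tilde a,\tilde b,\tilde c$ to $\CC[\varepsilon]$ of $M$ and of
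the elements of $A,B,C$, such that $\tilde M_{\tilde a}(\tilde b)=\tilde c$
for every $(a,b,c)\in T$. The web is \textit{rigid} if every such
deformation becomes constant after rescaling $\tilde M$ and applying an
element of $\PGL_2(\CC[\varepsilon])^3$ which lifts the identity.
\end{definition}

\begin{lemma}\label{invariant}
If the web is rigid, then $H^1(\tilde S,T_{\tilde S}(-\log\tilde D))=0$.
\end{lemma}

\begin{proof}
On a component of $E$, the bundle $T_{\tilde S}(-\log\tilde D)$ is an
extension of $\OO_{\PP^1}(-1)$ by $\OO_{\PP^1}(-1)$. By the theorem on
formal functions, its $R^1\pi_*$ vanishes. Its direct image is the sheaf
of vector fields on $S$ tangent to $D=D_1+D_2+D_3$. So the group in the
statement classifies the locally trivial first order deformations of the
pair $(S,D)$.

Consider such a deformation. Since $S$ is rational, the line bundles
$\OO_S(F_i)$ lift uniquely, and by \eqref{vanishing} their sections lift.
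The deformed surface is thus embedded in $(\PP^1)^3$ over
$\CC[\varepsilon]$, where it is defined by a matrix $\tilde M$. Each
deformed component of $D_i$ is the divisor of a section of the lifting of
$\OO_S(F_i)$, so it is a fiber of the $i$-th projection. By local
triviality, three components through a triple point keep a common
$\CC[\varepsilon]$-point. We obtain a first order deformation of the web.
Since the web is rigid, the deformation of $(S,D)$ is trivial.
\end{proof}

\begin{lemma}\label{twisted}
For every web and for $i=1,2,3$, we have
$$H^1\bigl(\tilde S,\Omega^1_{\tilde S}(\log\tilde D_i)
(K_{\tilde S}+\tilde L_i)\bigr)=0.$$
\end{lemma}

\begin{proof}
Note that $K_{\tilde S}+\tilde L_i=\pi^*(K_S+L_i)$. On a component of $E$,
the bundle $\Omega^1_{\tilde S}(\log\tilde D_i)$ is an extension of
$\OO_{\PP^1}(-1)$ by $\OO_{\PP^1}(1)$, so its $R^1\pi_*$ vanishes. Its
direct image $\mathcal F_i$ is the subsheaf of $\Omega^1_S(\log D_i)$ of
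forms whose residue vanishes on $T$. Restricting forms to the fibers of
the $i$-th fibration gives an exact sequence
$$0\to\mathcal I_T\bigl((n_i-2)F_i\bigr)\to\mathcal F_i\to
\mathcal I_{Z_i}(K_S+2F_i)\to0.$$
We twist it by $K_S+L_i$ and show that both outer terms have no $H^1$. By
\eqref{vanishing}, it suffices to find, for each point $P$ of $T$ or of
$Z_i$, a section of the relevant line bundle which vanishes at the other
points of this set but not at $P$. We take products of linear forms in
$x$, in $y$ and in $z$, none of which vanishes at $P$.

For $i=1$ the two terms are
$$\mathcal I_T\bigl(N+n_1-4,\tfrac n2-1,\tfrac n2\bigr)\quad\textrm{and}\quad
\mathcal I_{Z_1}\bigl(2N-2,\tfrac n2-2,\tfrac n2-1\bigr).$$
Let $P=(a,b,c)\in T$. We use $n_1-1$ forms in $x$ for the triple points
with $x\ne a$. At most $n-1$ points remain besides $P$. Each differs from
$P$ in both $y$ and $z$, so the $(\frac n2-1)+\frac n2$ forms in $y$ and
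$z$ suffice. If $P=(x_k,y_k,z_k)\in Z_1$, choose $l$ with $y_l\ne y_k$. We
use one form in $y$ for the point of index $l$, and $2N-2$ forms in $x$
for the others.

For $i=2$ the two terms are
$$\mathcal I_T\bigl(N-2+\tfrac{n_1}2,n_2-3,\tfrac{n_3}2-1\bigr)
\quad\textrm{and}\quad
\mathcal I_{Z_2}\bigl(2N-4+\tfrac{n_1}2,0,\tfrac{n_3}2-2\bigr).$$
The $2N$ points of $Z_2$ have distinct coordinates $x$, and
$2N-4+\frac{n_1}2\ge2N-1$, which settles the second term. Let
$P=(a,b,c)\in T$. The fiber $z=c$ contains at most $n_1$ triple points, so
there are two elements $b',b''\in B$ which are not the coordinate $y$ of
any of them. We use $n_2-3$ forms in $y$ for the triple points with
$y\notin\{b,b',b''\}$. At most $3n_1\le\frac n2-1$ points remain, and we
use forms in $z$ for those with $z\ne c$. The others satisfy $y=b$ and
$z=c$. There are at most $N-1$ of them besides $P$, and they have
$x\ne a$, so the forms in $x$ suffice.

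The case $i=3$ is obtained by exchanging $y$ with $z$ and $n_2$ with $n_3$.
\end{proof}

\begin{prop}\label{rigid}
The surface $X$ of a rigid web satisfies $H^1(X,T_X)=0$.
\end{prop}

\begin{proof}
The dual of this group is $H^1(X,\Omega^1_X(K_X))$, which decomposes by
theorem \ref{bidouble}. The first summand vanishes by lemma
\ref{invariant} and Serre duality, and the other three by lemma
\ref{twisted}.
\end{proof}

\section{The web associated to an algebraic number}

Let $\lambda>0$ be a real irrational algebraic number. We will encode it
by the four transformations
$$m_1(y)=y,\qquad m_2(y)=y+1,\qquad m_3(y)=2y,\qquad m_4(y)=\lambda y.$$
We work over $\RR$ in order to obtain the transversality required of a web
for all real $b$ and $c$ at once.

\begin{definition}
A real matrix $M$ of binary forms of degree $N$ is \textit{positive} if
$\det M>0$ on $\PP^1(\RR)$ and if, for every $b\in\PP^1(\RR)$, the map
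$x\mapsto M_x(b)$ of $\PP^1(\RR)$ to itself has degree $N$ and everywhere
positive derivative.
\end{definition}

Positivity is an open condition. A product of positive matrices is
positive, by the chain rule and the additivity of the degree.

Suppose that $M$ is positive and that $\det M$ has simple zeros. For
$b,c\in\PP^1(\RR)$, the binary form of degree $N$ expressing $M_x(b)=c$
has $N$ distinct real roots, so it does not vanish at the non-real points
$x_k$. Hence no $y_k$ or $z_k$ is real. The set of the $y_k$ is stable
under complex conjugation, so they are not all equal. Thus conditions (1)
and (2) of definition \ref{web} hold for all finite sets
$A,B,C\subset\PP^1(\RR)$.

\begin{lemma}\label{positive}
There is a positive matrix $M$ of some degree $N\ge17$ such that $M_i=m_i$
for $i=1,2,3,4$, the zeros of $\det M$ are simple, and $x\mapsto[M(x)]$ is
an immersion $\PP^1\to\PP^3$.
\end{lemma}

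\begin{proof}
The family $Q_s(y)=(sy-1)/(y+s)$ is positive of degree one in $s$. We have
$Q_\infty=1$, and every elliptic element of ${\rm PSL}_2(\RR)$ is of the
form $hQ_sh^{-1}$ with $s\in\RR$ and $h\in{\rm PSL}_2(\RR)$. Fix
$i\in\{1,2,3,4\}$ and put
$$s(x)=t+\sum_{1\le j\le4,\ j\ne i}\frac1{j-x},\qquad t\in\RR.$$
This map of $\PP^1(\RR)$ has degree three and positive derivative. So
$hQ_{s(x)}h^{-1}$ is given by a positive matrix of degree three. Its value
at each $j\ne i$ is the identity, and its value at $i$ is an arbitrary
elliptic element. Since elliptic elements generate ${\rm PSL}_2(\RR)$, a
product of such matrices satisfies $M_i=m_i$ for all $i$. Inserting
elliptic elements together with their inverses, we can make $N\ge17$.

Now let $M$ vary in the linear space of matrices of degree $N$ for which
$M(i)$ is a multiple of a matrix of $m_i$, for $i=1,\dots,4$. In the
complexification of this space, the value and the derivative of $M$ at any
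other given point $x$ are arbitrary. A multiple zero of $\det M$ at $x$
is then a condition of codimension two, and the linear dependence of
$M(x)$ and $M'(x)$ is one of codimension three. A general member avoids
both for all such $x$, and we can choose it real and positive. At
$x=1,\dots,4$, both conditions are excluded by positivity.
\end{proof}

Put $a_i=i$ for $i=1,2,3$, and let $a_4$ vary near $4$. The pairs
$p=([M],a_4)$ with $M$ real of degree $N$ and $M_{a_i}=m_i$ for
$i=1,\dots,4$ form a manifold $\mathcal P$ of dimension
$$d=(4N+3)-12+1=4N-8.$$
We remove these parameters by means of $d$ further fibers of $x$, each
carrying two triple points. Let $j$ run from $5$ to $d+4$, and consider
the map
$$\Psi:\bigl(p,(a_j,b_j,b'_j)_j\bigr)\longmapsto
\bigl(b_j,\,b'_j,\,M_{a_j}(b_j),\,M_{a_j}(b'_j)\bigr)_j$$
from an open subset of $\mathcal P\times\RR^{3d}$ to $\PP^1(\RR)^{4d}$.

\begin{lemma}\label{pinning}
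There is a point $(p,(a_j,b_j,b'_j)_j)$, with real algebraic coordinates,
such that:
\begin{enumerate}
\item $M$ is positive and $\det M$ has simple zeros;
\item $a_1,\dots,a_{d+4}$ are distinct, and $M_{a_j}(\infty)\ne\infty$ for
$j\ge5$;
\item the differential of $\Psi$ is invertible at this point;
\item the $4d$ coordinates of its image under $\Psi$ belong to $\ZZ[1/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the point given by lemma \ref{positive}. For a tangent vector
$v\in T_p\mathcal P$ and real $a,b$, let $\theta_v(a,b)$ be the derivative
of $M_a(b)$ along $v$, divided by its nonzero derivative with respect to
$a$. A variation $(v,\dot a)$ keeps $M_a(b)$ constant exactly when
$\dot a=-\theta_v(a,b)$.

\noindent\textit{Claim:} For any finite set $\Sigma\subset\RR$, the linear
forms $v\mapsto\theta_v(a,b)-\theta_v(a,b')$ with $a\notin\Sigma$ span
$T_p^*\mathcal P$.

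\noindent\textit{Proof of the claim:} Let $v=(\dot M,\dot a_4)$ be killed
by all these forms. For $a\notin\Sigma$, the number $\theta=\theta_v(a,b)$
does not depend on $b$, so $\dot M(a)-\theta M'(a)$ is a multiple of
$M(a)$. The matrix $\dot M$ defines a section of the pullback of
$T_{\PP^3}$ under the immersion $x\mapsto[M(x)]$. Its image in the normal
bundle vanishes at infinitely many points, so this section is a vector
field on $\PP^1$. It vanishes at $a_1,a_2,a_3$, hence it is zero. Thus
$\dot M$ is a constant multiple of $M$. The condition $M_{a_4}=m_4$ then
gives $\dot a_4=0$, and the claim is proved.

Only finitely many $a$ satisfy $M_a(\infty)=\infty$. By the claim, we can
choose successively $d$ triples $(a_j,b_j,b'_j)$ which satisfy (2) and
whose linear forms are a basis. A vector in the kernel of $d\Psi$ has
$\dot b_j=\dot b'_j=0$, and its component $v$ is killed by this basis. So
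$v=0$, and then $\dot a_j=0$. This proves (3).

Conditions (1), (2) and (3) are open, and $\ZZ[1/2]$ is dense in
$\PP^1(\RR)$. By the inverse function theorem, a nearby point satisfies
(4) as well. By (3), it is an isolated complex solution of a system of
algebraic equations over $\QQ(\lambda)$, so its coordinates are algebraic.
\end{proof}

We fix such a point and put $A=\{a_1,\dots,a_{d+4}\}$, so that $n_1=4N-4$.
Call two real numbers \textit{adjacent} if one is the image of the other
by $m_2$, $m_3$ or $m_4$. Let $f(t)=f_rt^r+\dots+f_0\in\ZZ[t]$ be
irreducible with $f(\lambda)=0$. Horner's rule gives a closed chain of
adjacent numbers
\begin{equation}\label{horner}
0,\ \dots,\ f_r,\ f_r\lambda,\ \dots,\ f_r\lambda+f_{r-1},\
(f_r\lambda+f_{r-1})\lambda,\ \dots,\ f(\lambda)=0,
\end{equation}
in which each step adds $\pm1$ or multiplies by $\lambda$.

Every element of $\ZZ[1/2]$ is joined to $0$ by a chain of adjacent
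numbers. We can therefore choose a finite set $B_0\subset\RR$, connected
for adjacency, which contains the chain \eqref{horner} and the $4d$
numbers of lemma \ref{pinning}\,(4). For a large integer $q$ we set
$$B=B_0\cup\{0,1,\dots,q\}\cup\{\infty\},\qquad C=B\cup\{q+1,2q\}.$$
We choose the parity of $q$ so that $n=|B|$ is even. Then $(M,A,B,C)$ is a
web defined over $\Qb$. We denote by $t(a)$ the number of its triple
points with $x=a$.

\begin{prop}\label{construction}
For $q$ large, this web is rigid, it satisfies the hypotheses of
proposition \ref{pi1}, and
$$t(a_1)>t(a_2)>t(a_3)>t(a_j)\quad\textrm{for all }j\ge4.$$
\end{prop}

\begin{proof}
Consider a first order deformation, and write
$\tilde m_i=\tilde M_{\tilde a_i}$ for $i\le4$. Using the three factors
$\PGL_2$, we may assume that $a_1,a_2,a_3$ are constant, that the elements
$0,1,\infty$ of $B$ are constant, and that $\tilde m_1$ is the identity.
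Because of the triple points $(a_1,b,b)$, an element of $B$ then has the
same lifting in $B$ and in $C$. The triple points with $y\in\{0,\infty\}$
give
$$\tilde m_2(y)=sy+1,\qquad\tilde m_3(y)=ey,\qquad\tilde m_4(y)=ly,$$
where $s,e,l$ lift $1,2,\lambda$. The relations $m_2(1)=m_3(1)$ and
$m_2^3(1)=m_3^2(1)$ involve only elements of $B$, so they persist:
$$s+1=e,\qquad (s+1)(s^2+1)=e^2.$$
As $s$ and $s+1$ are units, we find $s=1$ and $e=2$. The chain
\eqref{horner} now gives $f(l)=0$. Since $\lambda$ is a simple root,
$l=\lambda$. So the four transformations are constant.

The set $B\setminus\{\infty\}$ is connected for adjacency, and
$q+1=m_2(q)$, $2q=m_3(q)$. Hence all the elements of $B$ and $C$ are
constant. What is left of the deformation is a vector in the kernel of the
complexified differential of $\Psi$, and this kernel is zero. The web is
therefore rigid.

By construction, every component of $D_1+D_2+D_3$ contains a triple point.
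In $\Lambda$, the triple points $(a_i,\infty,\infty)$ show that
$\alpha_{a_1},\dots,\alpha_{a_4}$ have a common value $\alpha$. The points
$(a_1,b,b)$ give $\gamma_b=\alpha+\beta_b$ for $b\in B$. It follows that
$\beta_b=\beta_{b'}$ when $b,b'\in B$ are adjacent, so the $\beta_b$ with
$b\ne\infty$ have a common value $\beta$. Since $\sum\beta_b=0$ and $n$ is
even, $\beta_\infty=\beta$ too. Then every $\gamma_c$ equals
$\alpha+\beta$, and every $\alpha_a$ equals $\alpha$. Thus
$\dim\Lambda\le2$.

Finally we count triple points as $q\to\infty$, with $M$, $A$ and $B_0$
fixed. We have $t(a_1)=n$ and $t(a_2)\ge q$. The set $B_0$ contains the
irrational number $f_r\lambda$. If $b$ is its largest non-integral element,
then $b+1\notin C$, so $t(a_2)<n$. Next $t(a_3)=q/2+O(1)$. For $j\ge4$, the
map $M_{a_j}$ sends only finitely many integers to integers. For $j=4$
this holds because $\lambda$ is irrational. For $j\ge5$ it holds because
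$M_{a_j}$ is injective and has a finite limit at infinity. Hence
$t(a_j)=O(1)$ for $j\ge4$.
\end{proof}

\section{Galois conjugates and Q.E.D. classes}

We now apply the criterion of section 2 to the surfaces of these webs and
to their conjugates. The surface of a web over $\Qb$ is defined over
$\Qb$, and $X^\sigma$ is the surface of the conjugate web.

\begin{theorem}\label{main}
Let $\lambda>0$ be a real irrational algebraic number, and let $X$ be the
surface of a web as in proposition \ref{construction}. For every
$\sigma\in\Gal(\Qb/\QQ)$:
\begin{enumerate}
\item $X^\sigma$ is simply connected with ample canonical class, and every
surface Q.E.D. equivalent to $X^\sigma$ is birational to it;
\item if $X^\sigma$ is Q.E.D. equivalent to $X$, then
$\sigma(\lambda)=\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi:X\to X^\sigma$ be an isomorphism, and let $g_1,g_2,g_3$ be given
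by proposition \ref{iso}. Then
$$M^\sigma_{g_1(x)}=g_3M_xg_2^{-1},$$
and $g_1$ preserves the number of triple points in a fiber. The points
$a_1,a_2,a_3$ are rational, and in both webs they are characterized by the
inequalities of proposition \ref{construction}. So $g_1$ fixes them, and
$g_1=1$. As $m_1,m_2,m_3$ are defined over $\QQ$, we deduce that $g_3=g_2$
and that $g_2$ commutes with $y\mapsto y+1$ and with $y\mapsto2y$. Hence
$g_2=g_3=1$.

We draw two conclusions. First, taking $\sigma=1$, we get $\Aut(X)=G$.
Second, if $X^\sigma\simeq X$, the two webs are equal. Then
$\sigma(a_4)\in A$, and $M_{\sigma(a_4)}$ is the map
$y\mapsto\sigma(\lambda)y$. This map fixes $\infty$, so by lemma
\ref{pinning}\,(2) it is one of $m_1,\dots,m_4$. Since $\sigma(\lambda)$ is
irrational, $\sigma(\lambda)=\lambda$.

By propositions \ref{ample}, \ref{rigid} and \ref{construction}, the class
$K_X$ is ample and $H^1(X,T_X)=0$. Every nontrivial element of
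$\Aut(X)=G$ fixes a curve. These properties are algebraic, so they pass to
$X^\sigma$. The hypotheses of proposition \ref{pi1} depend only on the
incidence relation $T\subset A\times B\times C$. They hold for the
conjugate web, so $X^\sigma$ is simply connected. Proposition
\ref{criterion} now gives (1).

If $X^\sigma$ is equivalent to $X$, the two surfaces are birational by
(1). They are then isomorphic, since their canonical classes are ample,
and (2) follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{intro}]
Let $\mathcal X$ consist of the surfaces of theorem \ref{main} and their
conjugates. Part (1) has just been proved. It shows that two members of
$\mathcal X$ are equivalent only if they are isomorphic over $\CC$, and
hence over $\Qb$. Part (2) follows from proposition \ref{ample} by letting
$q$ grow.

The conjugates of the real algebraic numbers generate $\Qb$, because the
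field they generate contains $\Qb\cap\RR$ and a non-real cube root of $2$.
So, given $\sigma\ne1$, there are a real algebraic number $\lambda$ and
$\rho\in\Gal(\Qb/\QQ)$ with $\sigma\rho(\lambda)\ne\rho(\lambda)$. This
$\lambda$ is irrational, and after adding an integer it is positive. Let
$X$ be a surface attached to $\lambda$. If $X^\rho$ were equivalent to its
conjugate by $\sigma$, then $X$ would be isomorphic to its conjugate by
$\rho^{-1}\sigma\rho$. This contradicts theorem \ref{main}\,(2), and (3)
is proved.
\end{proof}

\begin{corollary}
For every $k$, there are $k$ homeomorphic simply connected surfaces of
general type which lie in distinct Q.E.D. classes. There are also two
orientedly diffeomorphic simply connected surfaces of general type which
are not Q.E.D. equivalent.
\end{corollary}

\begin{proof}
Take $\lambda$ of degree at least $k$. By theorem \ref{main}, the
conjugates of $X$ lie in at least $k$ classes. They are simply connected
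and have the same Chern numbers, and their canonical classes are either
all divisible by two or all not. Their intersection forms are therefore
isomorphic, and they are homeomorphic by Freedman's theorem \cite{F}. For
the second statement, apply theorem \ref{intro}\,(3) to complex
conjugation.
\end{proof}

\end{document}
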